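\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\pout}{\pi_{\mathrm{out}}}
\newcommand{\Sub}{\textnormal{\textsc{Sub}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\ifz}{\mathsf{ifzero}}
\newcommand{\TT}{\mathcal T}

\title{Equilibria in Periodic Timetables with Hard Vehicle Capacities: PSPACE-Completeness and Undecidability for One Origin and One Destination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Public transport is usually planned as a periodic timetable, and planners need to know how such a timetable performs once vehicles fill up.
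We study this question in the equilibrium model of Harks, J\"ager, Markl and Schiewe, in which capacities are hard and passengers on board have priority over those who wish to board.
We prove that passengers with a common origin and a common destination can carry out arbitrary computations: every counter machine can be translated into a periodic timetable such that \emph{every} user equilibrium executes one step of the machine per period.
As a consequence, it is undecidable whether travel times stay bounded under constant demand, even if the demand is an arbitrarily small fraction of what the timetable can carry.
For a single commodity, we show that computing the mean or the maximum travel time of an equilibrium is PSPACE-complete, which answers an open question of Harks et al.
Approximation within a factor linear in the size of the timetable remains PSPACE-hard, and the exact maximum is PSPACE-hard to compute for one fixed timetable.
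These lower bounds need only one intermediate stop per line, while for lines without intermediate stops we give a polynomial-time algorithm.
We also answer two questions on explicitly given timetables by showing that the decision problems of Harks et al.\ are NP-complete, already for a single commodity.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Most rail and bus networks repeat their timetable at a fixed interval. Planners therefore describe both service and demand by a single period, as in the benchmark library TimPassLib~\cite{SGL}.
Whether the service copes with the demand depends on how passengers react to full vehicles.
Some wait for a later trip. Others travel to an earlier stop of the line, where there is still room, and use up seats on other vehicles on the way.
Both reactions pass congestion on from one period to the next.

Harks, J\"ager, Markl and Schiewe~\cite{HJMS} capture this behaviour by a \emph{side-constrained user equilibrium} in a time-expanded network.
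A passenger may switch to any route that has room wherever it boards a vehicle, and nobody is ever forced off a vehicle.
They prove that equilibria exist when departure times are fixed, and they compute one for a single commodity in time quadratic in the size of the time-expanded network.
For a periodic timetable this network can be exponentially larger than the input, and they leave the complexity of the periodic case open~\cite[Section~6]{HJMS}.

There are good reasons to expect a positive answer.
With one source and one sink, a maximum flow over time is obtained by repeating a static flow~\cite{FF}, and selfish road traffic in the fluid queueing model reaches a steady state~\cite{CCO,OSV}.
One would hope that a periodic timetable likewise produces a periodic pattern of loads, which can be found without unrolling the timetable.
We show that this hope fails in general, and that the cause is the priority of passengers on board.

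\subsection{Our Contribution}

A \emph{leg} is the part of a trip between two consecutive stops, and $n$ denotes the number of legs in one period of the timetable.
All our lower bounds use one origin, one destination and at most two legs per line, and passengers minimize their travel time.
\begin{enumerate}
\item We prove that equilibria in periodic timetables are computationally universal (Theorem~\ref{thm:universal}).
Any counter machine can be compiled into a timetable in which the number of passengers arriving in period $j$ reveals the $j$th output bit of the machine.
Equilibria are not unique and may be fractional; the simulation is correct in all of them.

\item We then consider the same demand arising in every period.
It is undecidable whether eventually every passenger arrives within two periods, or whether six out of seven passengers pile up in the system (Theorem~\ref{thm:undecidable}).
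This holds even if the demand is at most an $\varepsilon$-fraction of the capacity of the timetable.

\item We determine the complexity of the single-commodity problem with a fixed departure time.
An equilibrium can be generated in polynomial space, although the time-expanded network has exponential size (Theorem~\ref{thm:pspace}).
It is PSPACE-hard to approximate the mean or maximum travel time of any equilibrium within a factor $\varepsilon n$, for some constant $\varepsilon>0$ (Theorem~\ref{thm:hard}).
Computing the maximum is PSPACE-hard even for one fixed timetable, with the number of passengers as the only input (Theorem~\ref{thm:fixed}).
If every line has a single leg, so that priority plays no role, an equilibrium consisting of at most $n$ periodically repeated paths can be found in polynomial time (Theorem~\ref{thm:oneleg}).

\item For explicitly given timetables, Harks et al.\ prove four decision problems NP-hard, among them the existence of an equilibrium with departure time choice.
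They ask whether these problems lie in NP and whether they remain hard for a single commodity.
The answer to both questions is yes (Theorem~\ref{thm:np}).
\end{enumerate}

\subsection{Related Work}

Nguyen, Pallottino and Malucelli~\cite{NPM} express boarding priorities through the capacity that remains available to a boarding passenger.
Feng, Sun, Nie, Xie and Li~\cite{Feng} recently formulated their model as a complementarity problem, proved existence of equilibria and developed numerical methods.
Hamdouch, Marcotte and Nguyen~\cite{HMN} combine priority on board with random boarding.
These papers work with an explicit time-expanded network.
The work closest to ours is that of Harks et al.~\cite{HJMS}, and we take two ideas from it.
Their examples for non-existence and for the price of stability contain a detour that secures a seat; our main gadget chains several such detours.
Our polynomial-space algorithm follows their greedy method, with a tie-breaking rule that allows the past to be forgotten.

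The long-term behaviour of equilibria has mainly been studied for fluid queues.
Cominetti, Correa and Olver~\cite{CCO} show that with one source, one sink and a constant inflow not exceeding the minimum cut, queues become constant after finite time.
Olver, Sering and Vargas Koch~\cite{OSV} obtain a steady state for every constant inflow.
Theorem~\ref{thm:undecidable} rules out an analogue of the former result for timetables, whatever decidable condition is used to characterize stability.
Cseh, Matuschke and Skutella~\cite{CMS} establish periodicity properties of stable flows over time, where preferences are attached to the nodes.
For instantaneous dynamic equilibria, Graf and Harks~\cite{GH} show that the output can have superpolynomial size.

Orlin~\cite{Orlin} observed that periodic versions of NP-complete problems tend to be PSPACE-complete. In our case the explicit problem is solved by a greedy algorithm.
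Gamarnik~\cite{Gamarnik} uses counter machines to prove that stability of queueing systems is undecidable. There the machine is encoded in the scheduling policy, whereas we can choose only the timetable.
Finally, the reduction in Theorem~\ref{thm:np} rests on the fact that small blocking flows are hard to find, known from the minimum maximal flow problem (see~\cite{LMS}).

\section{Side-Constrained Equilibria for Periodic Timetables}

We recall the model of~\cite{HJMS} and fix the encoding of periodic instances.

\subsection{The Time-Expanded Transit Network}

A \emph{trip} is a sequence of stops with arrival and departure times, together with a positive capacity. Each of its legs takes positive time.
A finite set of trips defines an acyclic graph as follows.
There is a \emph{platform node} $(v,\theta)$ whenever a trip arrives at or departs from station $v$ at time $\theta$, and \emph{waiting edges} join consecutive platform nodes of a station.
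Each leg is an edge from its own departure node to its own arrival node.
A \emph{boarding edge} enters the departure node from the platform, and an \emph{alighting edge} leads from the arrival node to the platform.
A \emph{dwelling edge} joins the arrival node of a leg to the departure node of the next leg of the same trip.

A \emph{periodic timetable} consists of a period $P$ and a set of \emph{lines}.
A line is given by a trip whose first departure lies in $[0,P)$; its trip number $k\ge0$ is the shift of this trip by $kP$.
For a leg $e$ of a line, $(e,k)$ denotes its copy in trip $k$. The lines have $n$ legs in total.
Given a \emph{horizon} $H$, the time-expanded network is built from all trips that end by time $H$.
\emph{Period $j$} is the interval $[(j-1)P,jP)$.
All data are non-negative integers, encoded in binary.

\subsection{Side-Constrained User Equilibrium}

A \emph{commodity} has an origin $s$, a destination $t\ne s$, a demand $Q$, a fixed departure time $\theta_0$, which we call its \emph{release time}, and an outside option of cost $\pout$.
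Its strategies are the outside option and the paths from its \emph{start node} $(s,\theta_0)$ to platform nodes of $t$.
(We add the start node if it is missing; in our constructions it never is.)
The cost $\pi_p$ of a path $p$ is its travel time.
In the notation of~\cite{HJMS}, this is the case $\beta=1$, $\gamma^+=\gamma^-=0$.

A \emph{feasible flow} $f$ distributes each demand over the strategies of its commodity such that the load of each leg is at most the capacity of its trip.
A leg is \emph{saturated} if equality holds.
By a \emph{passenger} we mean a positive volume of flow on one strategy.

\begin{definition}[\cite{HJMS}]
A strategy $q$ is an \emph{available alternative} to a strategy $p$ of the same commodity if every boarding edge of $q$ leads into a leg that is unsaturated or belongs to $p$.
A feasible flow is a \emph{user equilibrium} if no used strategy has a cheaper available alternative.
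\end{definition}

With fixed departure times, a user equilibrium always exists~\cite[Section~3.5]{HJMS}.
Its \emph{makespan} is the largest cost of a used strategy, and its \emph{mean cost} is the social cost $\sum_pf_p\pi_p$ divided by the total demand.

We call a path \emph{open} if each of its boarding edges leads into an unsaturated leg.
An open path may stay on board through saturated legs.

\begin{lemma}\label{lem:open}
In a user equilibrium with common destination $t$, let an open path lead from a node $v$ to $(t,\theta)$.
Then every passenger whose path contains $v$ arrives by time $\theta$.
If $v$ is the start node of a commodity with $\pout>H$, then all its passengers arrive by time $\theta$.
\end{lemma}
\begin{proof}
Following one's own path up to $v$ and then the open path is an available alternative.
If $v$ is the start node, the open path is also an available alternative to the outside option, and it is cheaper.
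\end{proof}

\section{Universality and Long-Term Behaviour}\label{sec:universal}

Throughout this section all commodities travel from $s$ to $t$ and have $\pout>H$. Passengers on an outside option count as never arriving.

Our timetables are given as lists of $N$ lines with one or two legs.
Line number $h\in\{0,\dots,N-1\}$ starts at time $3h$, every leg takes one time unit, stops take no time, and $P=3N$.
Thus each trip ends before the next one begins.
We write $[v,v';c]$ and $[v,v',v'';c]$ for lines with the given stops and capacity $c$.

\subsection{Storing and Testing Numbers}

Some stations serve as \emph{registers}. A \emph{feeder} is a trip $[s,a;c]$ into a register $a$.
At a moment when no trip is running, the \emph{stock} $x_a$ of $a$ is the volume of passengers waiting at $a$ plus the unused capacity of all past feeders into $a$.
Different equilibria split the stock differently between these two parts, but we will be able to control their sum.
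A feeder of capacity $c$ raises the stock by $c$, whatever its load.

The list of lines is composed of \emph{blocks} of two kinds.
\begin{itemize}
\item $\Sub(a,c)$ is the single line $[a,t;c]$.
\item $\Test(a,b)$, for distinct registers $a,b$, has parameters $0<c_1<\dots<c_k<B$ and private stations $u_1,\dots,u_k$. With $C=c_1+\dots+c_k$, its lines are, in this order,
\begin{align*}
&[s,b;C] &&\text{(the block's \emph{own feeder})},\\
&z_1=[b,u_1;c_1],\quad z_i=[u_{i-1},b,u_i;c_i] &&(i=2,\dots,k),\\
&z^*=[a,u_k,t;B],\\
&y_i=[u_i,t;B] &&(i=1,\dots,k).
\end{align*}
\end{itemize}
The lines of a block are consecutive in the list, with one exception: if $b$ occurs in no other block, the own feeder may be moved to the front of the list.

The idea of \Test{} is as follows.
If passengers from $a$ fill $z^*$, then the trips $z_i$ carry $k$ separate groups from $b$, which leave on the trips $y_i$.
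If nobody comes from $a$, then $z^*$ is the fastest way to $t$ for all these groups.
Each group reaches it by riding back through $b$, where it keeps most of the next group from boarding, so the stock of $b$ is used far less.
Table~\ref{tab:test} shows the two outcomes.

\begin{table}[ht]
\centering
\caption{Leg loads in $\Test(a,b)$ for $(c_1,\dots,c_4)=(5,6,7,8)$ and $B=9$.}\label{tab:test}
\begin{tabular}{lccccccc}
\toprule
 & $z_1$ & $z_2$ & $z_3$ & $z_4$ & $z^*$ & $y_1,\dots,y_4$ & taken from $b$\\
\midrule
$x_a\ge9$ & $5$ & $0,6$ & $0,7$ & $0,8$ & $9,9$ & $5,6,7,8$ & $26$\\
$x_a=0$ & $5$ & $5,6$ & $6,7$ & $7,8$ & $0,8$ & $0,0,0,0$ & $8$\\
\bottomrule
\end{tabular}
\end{table}

An empty seat on a past feeder matters only if somebody would still like to have taken it.
Fix a block in some period.
A passenger is \emph{late} if they have not arrived when the block ends.
A feeder is \emph{contested} if it is saturated or some late passenger is released no later than its departure.
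The register $a$ is contested if all feeders into $a$ before the block are.
The block \emph{delivers} the passengers who reach $t$ on its trips.

\begin{lemma}\label{lem:blocks}
The following statements hold in every user equilibrium, where $x_a$ is the stock before the block.
\begin{enumerate}[label=(\roman*)]
\item $\Sub(a,c)$ delivers at most $\min\{c,x_a\}$, with equality if $a$ is contested. The stock of $a$ falls by the delivered volume.
\item $\Test(a,b)$ delivers at most $B+C$.
\item If $x_a=0$, then $\Test(a,b)$ leaves this stock at $0$ and delivers at most $c_k$. If the own feeder is contested, it delivers exactly $c_k$ and raises the stock of $b$ by $C-c_k$.
\item If $x_a\ge B$ and $a$ is contested, then $\Test(a,b)$ lowers the stock of $a$ by $B$. If the own feeder is contested as well, it delivers exactly $B+C$ and leaves the stock of $b$ unchanged.
\end{enumerate}
\end{lemma}

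\begin{proof}
We start with an observation about both kinds of block.
\begin{quote}
$(*)$ If $a$ is contested and has positive stock after the block, then no open path leads from $a$ to $t$ within the block.
\end{quote}
Indeed, no trip of the block arrives at $a$.
So either a passenger waits at $a$ throughout the block, or a past feeder into $a$ is unsaturated and some late passenger can reach $a$ on an open path from their start node.
In both cases an open path from $a$ to $t$ would contradict Lemma~\ref{lem:open}.

At most $x_a$ passengers are present at $a$, which gives the bound in (i).
If fewer than $\min\{c,x_a\}$ are delivered, then the trip is unsaturated and the stock stays positive. By $(*)$, this is impossible if $a$ is contested.

Now consider $\Test(a,b)$. By induction over the periods, we may assume that nobody waits at $u_1,\dots,u_k$ when the block begins.
Passengers on the first leg of $z^*$ can stay on board, so they arrive with $z^*$ by Lemma~\ref{lem:open}.
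Apart from them, $u_i$ is reached only on the last leg of $z_i$, and hence by a volume of at most $c_i$.
Therefore $y_i$ is unsaturated, and so is the first leg of $z_{i+1}$ if $i<k$.
By Lemma~\ref{lem:open}, everybody who visits $u_i$ arrives no later than $y_i$. In particular, the private stations are empty again after the block.

Call the passengers who use one of $z_1,\dots,z_k$ \emph{riders}, and let $R$ be their volume.
Every rider comes from $b$ and uses the last leg of some $z_i$.
Hence no rider is late, and $R$ is at most the total load of these last legs, which is at most $C$.
The block raises the stock of $b$ by $C-R$, and it delivers $R$ plus the load of the first leg of $z^*$. This proves (ii).
Next we show:
\begin{quote}
$(**)$ If the own feeder is contested, then the last leg of every $z_i$ is saturated.
\end{quote}
Otherwise $R<C$, and some such leg followed by $y_i$ is an open path from $b$ to $t$.
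If the own feeder is unsaturated, a late passenger can take it and continue on this path.
If it is saturated, then a volume $C>R$ reaches $b$, so some passenger stays at $b$ until the block ends.
Both cases contradict Lemma~\ref{lem:open}.

For (iii), the first leg of $z^*$ is empty, so its second leg carries at most $c_k<B$.
Hence $z_{i+1},\dots,z_k,z^*$ form an open path from $u_i$ to $t$ for every $i$.
As $z^*$ is the first trip of the block to reach $t$, all riders arrive with it, and so all of them use the last leg of $z_k$.
Thus $R$ equals the load of this leg, and (iii) follows from $(**)$.

For (iv), the first leg of $z^*$ is saturated by $(*)$. So the stock of $a$ falls by $B$, and $z^*$ carries no rider.
A rider at $u_i$ can move on only to stations $u_j$ with $j>i$, and $y_j$ arrives after $y_i$. Therefore this rider takes $y_i$.
Each rider thus uses exactly one of the last legs, and $(**)$ gives $R=C$.
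\end{proof}

\subsection{Simulation of Counter Machines}

\begin{definition}
A \emph{counter automaton} $A$ has finitely many counters with values in $\N$, all initially $0$, and a circuit of two-input NOR gates whose inputs indicate which counters are positive.
Every counter is an input of some gate.
In step $j=1,2,\dots$, the circuit is evaluated and all counters are updated simultaneously.
Each counter has two designated gates, and it is incremented, kept or decremented if two, one or none of them have value $0$. Decrementing $0$ leaves $0$.
The \emph{output} $\omega_j$ is $1$ if a further designated gate $g_0$ has value $0$, and it is $0$ otherwise.
The size $|A|$ is the number of counters and gates.
\end{definition}

Counters that take only the values $0$ and $1$ are called \emph{bits}.
Since NOR gates express every Boolean function, bits can hold the finite control of a counter machine or the configuration of a space-bounded Turing machine.
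Let $\kappa=1100$.

\begin{theorem}\label{thm:universal}
Given a counter automaton $A$ and an integer $m\ge|A|$, one can construct in time polynomial in $m$ a periodic timetable $\TT(A,m)$ with at most two legs per line, with $m\le n\le\kappa m$ and with all numbers in $O(m^2)$, which has the following property.
There are positive integers $d_1,d_2,\dots$ with
\[
d_j\le\kappa m\quad\text{if }\omega_j=0,\qquad d_j\ge m^2\quad\text{if }\omega_j=1,
\]
such that for a single commodity with release time $0$, any demand $Q$ and $\pout>H\ge QP$, every user equilibrium brings exactly $\min\{Q,\,d_1+\dots+d_j\}$ passengers to $t$ in the first $j$ periods.
\end{theorem}

\begin{proof}
We first describe the timetable and its \emph{nominal run}, that is, its behaviour according to Lemma~\ref{lem:blocks} when all feeders are contested.

\emph{Instructions.}
Unless stated otherwise, \Test{} has the parameters of Table~\ref{tab:test}.
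It then lowers $x_a$ by $9$ if $x_a\ge9$, and raises $x_b$ by $18$ if $x_a=0$.
A register with stock $18r$ has \emph{value} $r$.
The instruction $\dec(a)=\Sub(a,18)$ decrements the value of $a$.
For $a\ne b$, the instruction $\ifz(a,b)$ uses two scratch registers $w,w'$ of stock $0$ and consists of the blocks
\[
\Test(a,w),\quad\Sub(a,9),\quad\Test(w,a),\quad\Test(w,w'),\quad\Test(w',b),\quad\Sub(w',9).
\]
If $a$ has value $0$, then the first block sets $x_w=18$, the third and fourth empty $w$, and the fifth adds $18$ to $x_b$.
If $a$ has positive value, then the first two blocks remove $18$ from $x_a$, the third restores it, the fourth sets $x_{w'}=18$, and the last two empty $w'$.
So $\ifz(a,b)$ increments $b$ if $a$ has value $0$, and it has no other effect.

\emph{The timetable.}
There is a register for each counter and each gate, and there are two more registers $o,o'$. One period runs the following program.
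\begin{enumerate}
\item For each gate $g$ in topological order, with inputs $a,a'$: $\ifz(a,g)$, $\ifz(a',g)$, $\dec(g)$.
\item For each counter $a$, with designated gates $g,g'$: $\ifz(g,a)$, $\ifz(g',a)$, $\dec(a)$.
\item $m$ copies of $\ifz(g_0,o)$.
\item For each gate $g$: $\dec(g)$.
\item The \emph{valve}: a block $\Test(o,o')$ with $k=2m$, $c_i=i$ and $B=18m$, so that $C=m(2m+1)$. Its own feeder is moved to the front of the list.
\end{enumerate}
Part~1 gives each gate register the NOR of its inputs, and part~2 updates the counters.
Part~3 sets $x_o=18m\,\omega_j$ in period $j$. Parts~4 and~5 reset the gates and $o$ to $0$.
So period $j$ of the nominal run performs step $j$ of $A$, and every \Test{} meets a stock $x_a$ that is $0$ or at least $B$.

We call the blocks of parts~1 to~4 \emph{inner blocks}.
These parts have at most $4|A|+m\le5m$ instructions and hence at most $30m$ blocks.
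An inner block has at most $14$ legs and the valve has $6m+2$, so $m\le n\le\kappa m$.
An inner block delivers at most $35$ in any equilibrium, and therefore
\begin{equation}\label{eq:inner}
\text{the inner blocks of one period deliver at most }1050m.
\end{equation}
Let $d_j$ be the volume delivered in period $j$ of the nominal run.
The valve contributes $2m$ if $\omega_j=0$ and more than $m^2$ if $\omega_j=1$, which gives the stated bounds.

\emph{Equilibria follow the nominal run.}
All passengers are released at time $0$. So as long as some passenger is late, all feeders are contested, and Lemma~\ref{lem:blocks} shows inductively that the equilibrium follows the nominal run.
Since $d_j\ge1$, there is a first block within the first $Q$ periods for which nobody is late.
This block delivers all remaining passengers, and by Lemma~\ref{lem:blocks} it delivers at most its nominal volume. The theorem follows.
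\end{proof}

\subsection{Undecidability of Stability}

We now release the same demand in every period.
Given a periodic timetable, a demand $D$ and an offset $\theta_0\in[0,P)$, consider for each $J\ge1$ the instance with horizon $JP$ in which a commodity of demand $D$ is released at time $(j-1)P+\theta_0$ for every $j\le J$.

\begin{definition}
The system is \emph{stable} if there is $j_1$ such that, for all $J\ge j\ge j_1$ and in every user equilibrium, everybody released before period $j$ has arrived by the end of period $j$.
It \emph{collapses} if, for all $J\ge j\ge1$ and in every user equilibrium, at most $jD/7$ passengers arrive in the first $j$ periods.
\end{definition}

\begin{theorem}\label{thm:undecidable}
Fix $\varepsilon\in(0,1/2)$.
Given a periodic timetable with at most two legs per line and a constant demand $D$ from $s$ to $t$, it is undecidable whether the system is stable or collapses, under the promise that one of the two holds.
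This remains true if a central planner could carry $D/\varepsilon$ passengers per period with travel times below $2P$.
\end{theorem}

The difficulty is that a seat on an old feeder is of no use to passengers released later, so a register may lose its stock.
We prevent this in two ways. The automaton empties each counter regularly, and passengers are released just after the feeder of the valve has left.

\begin{proof}
It is undecidable whether a two-counter machine started with empty counters halts~\cite{Minsky}.
We may assume that the machine empties its counters before halting.

\emph{The automaton.}
Our automaton $A$ stores each of the two counters in a pair of \emph{large} counters, one of which is empty. All its other counters are bits.
It works in rounds.
A round moves the contents of both pairs into the empty partners, one unit per pair and step, and then performs one step of the machine.
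The output is $0$ until the machine has halted. From then on it is $1$, and the large counters stay at $0$.

A round that begins after $T$ steps lasts at most $T+2$ steps, because no value exceeds $T$.
So this round and the next one are over after at most $4T+6\le6(T+1)$ steps in total.
In every round, each large counter is $0$ at the start of some step. Hence
\begin{equation}\label{eq:empty}
\text{for every $j$, each large counter is $0$ at the start of some step $i$ with $j/6\le i\le j$.}
\end{equation}

\emph{The instance.}
Take $\TT(A,m)$, $D=7\kappa m$ and $\theta_0=3$, where $m$ is so large that the valve has $C\ge D/\varepsilon>2D$.
In each period, the passengers are released after the feeder of the valve has left but in time for all other trips.
A planner can send $C$ of them through the valve of the next period, using its feeder, the last legs of the $z_i$, and the $y_i$.
Now fix $J$ and a user equilibrium.

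\begin{claim}
For each inner block, the register it reads and its own feeder, if any, are contested. For each valve, $o$ is contested.
Consequently, all registers other than $o'$ follow the nominal run.
\end{claim}

\begin{proof}
The passengers released in period $i$ cannot be riders of the valve of period $i$.
By~\eqref{eq:inner}, at most $2\cdot1050m+18m<D$ of them arrive before the valve of period $i+1$.
Hence, for an inner block of period $j$, all feeders of inner blocks in periods $j-1$ and $j$ are contested.
For the valve of period $j$, the same holds for those in period $j$.
This settles the own feeders.

For the registers we use induction over the blocks.
If a register has stock $0$ at some moment, then all earlier feeders into it are saturated.
The gates, $w$, $w'$ and $o$ have stock $0$ at the start of each period, so they are contested.
The same holds for all counters in period~$1$.
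A counter with value at most $1$ at the start of period $j-1$ has stock $0$ at some moment of that period, namely after the second block of an $\ifz$ that reads it in part~1.
So it is contested in period $j$.

It remains to consider a large counter read in a period $j\ge2$ with $\omega_{j-1}=0$.
All earlier outputs are then $0$.
By~\eqref{eq:inner} and Lemma~\ref{lem:blocks}(iii), at most $j\kappa m$ passengers have arrived when the present block ends.
By~\eqref{eq:empty}, the counter has stock $0$ at the start of a period $i$ with $j/6\le i\le j$.
The first $i$ periods release $iD>j\kappa m$ passengers, so one of them is late.
This passenger was released in time for every unsaturated feeder into the counter.
\end{proof}

If the machine does not halt, then $x_o=0$ at every valve.
Each period delivers at most $\kappa m=D/7$, and the system collapses.

Suppose that the machine halts, so that $\omega_j=1$ for all $j\ge j_0$.
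Let $X_j$ be the volume that has been released but has not arrived by the end of period $j$.
In each period $j\ge j_0$, one of two cases occurs.
\begin{enumerate}[label=(\alph*)]
\item Everybody released before period $j$ has arrived by its end. Then $X_j\le D$.
\item One of these passengers is late for the valve, whose own feeder is therefore contested. By Lemma~\ref{lem:blocks}(iv), the valve delivers more than $2D$, and so $X_j<X_{j-1}-D$.
\end{enumerate}
Case (b) requires $X_{j-1}>D$ and thus never follows case (a).
As $X_{j_0-1}\le j_0D$, it occurs at most $j_0$ times.
Hence the system is stable with $j_1=2j_0$.
\end{proof}

\section{Computation of Equilibria}

We return to a single commodity.
A \emph{periodic instance} consists of a periodic timetable, a horizon and one commodity.
We give two algorithms, then the matching lower bound, and finally we treat explicitly given timetables.

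\subsection{A Polynomial-Space Algorithm}

For a flow $f$ that respects the capacities, call a node \emph{reachable} if an open path leads to it from the start node. A leg is reachable if its departure node is.
Starting from $f=0$, the algorithm repeats the following round until the demand is met.
\begin{enumerate}
\item If no open path to $t$ has cost at most $\pout$, assign the remaining demand to the outside option and stop.
\item Build a path $p$ backwards from the earliest reachable platform node of $t$.
From the earliest reachable platform node of a station other than $s$, go back over an alighting edge to a reachable leg.
Follow its trip back to the \emph{first} reachable leg and go back over the boarding edge.
Then follow waiting edges back to the \emph{earliest} reachable platform node of that station. Repeat until the start node is found.
\item Send as much flow along $p$ as the capacities and the remaining demand allow.
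\end{enumerate}
Step~2 is well defined.
The earliest reachable platform node of a station other than $s$ can only be reached over an alighting edge.
The first reachable leg of a trip can only be reached over its boarding edge, so it is unsaturated.
Time strictly decreases with each ride, so no station is treated twice.
Note also that the set of reachable nodes shrinks as $f$ grows.

\begin{lemma}\label{lem:invariant}
Let $(e,k)$ be reachable at the start of a round. Then
\begin{enumerate}[label=(\roman*)]
\item $(e,k)$ is unsaturated, and
\item no path of this or an earlier round uses a leg $(e,k')$ with $k'>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g$ be the first reachable leg of the trip. It was reachable in all earlier rounds, so all flow on this trip boarded at $g$ or before.
The load of $(e,k)$ is therefore at most that of $g$, which is unsaturated.

(ii) Such a path leaves trip $k'$ at some station $v$, at the platform node that was the earliest reachable one in its round.
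But $(e,k)$ was reachable in that round, and staying on trip $k$ leads to $v$ earlier.
\end{proof}

\begin{theorem}\label{thm:pspace}
For every periodic instance, the algorithm lists the paths and volumes of an integral user equilibrium.
It can be implemented in polynomial space and with polynomial time per path.
In particular, the makespan, the mean cost and any leg load of this equilibrium can be computed in polynomial space.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:invariant}(i), each round sends a positive integer volume, so the algorithm terminates.
Let $p$ be the strategy chosen in some round, and let the path $q$ be an available alternative to $p$ in the final flow.
Each leg that $q$ boards is unsaturated in the final flow or belongs to $p$.
In both cases it was unsaturated at the start of that round.
So $q$ was open then, and $\pi_q\ge\pi_p$.
As also $\pi_p\le\pout$, the final flow is a user equilibrium.

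For each of the $n$ legs $e$ of the lines we store only two numbers: the least $k_e$ such that $(e,k_e)$ is reachable ($\infty$ if there is none), and the load of $(e,k_e)$.
Earlier copies of $e$ are unreachable for good and can be ignored.
By Lemma~\ref{lem:invariant}(ii), later copies are empty, and a round adds flow only to legs $(e,k_e)$.
So after a round we know the loads of all legs that can still be reachable.

The new indices and the earliest reachable time of each station are determined by the following rules.
The earliest time at $s$ is $\theta_0$, and at any other station it is the earliest arrival of a reachable leg.
The earliest reachable copy of $e$ is the earlier of two candidates.
One continues the earliest reachable copy of the preceding leg of the line.
The other is the first unsaturated copy with index at least $k_e$ that departs at or after the earliest time of its station.
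These rules are monotone, never lead back in time, and take a few arithmetic operations each.
Hence Dijkstra's algorithm on the stations and the $n$ legs evaluates them in polynomial time.
When an index increases, the stored load is reset to $0$.
The initial indices are found in the same way from $k_e=0$.

Finally, step~2 needs only these data: if $e'$ precedes $e$ on a line, then $k_{e'}\le k_e$.
Moreover, $(e',k_e)$ is reachable exactly if $k_{e'}\le k_e$ holds with the roles of the indices as follows.
Reachability propagates forwards along a trip, so in fact $k_{e'}\ge k_e$ always holds, and the inequality $k_{e'}\le k_e$ is the condition for $(e',k_e)$ to be reachable. The first reachable leg of trip $k_e$ is thus the first leg $e'$ of the line with $k_{e'}=k_e$.
\end{proof}

\subsection{An Efficient Algorithm for Lines without Intermediate Stops}

If nobody can stay on board, a temporally repeated flow in the sense of Ford and Fulkerson~\cite{FF} suffices.
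For a path $p$, let $p^k$ be the path that waits at $s$ and then takes the same lines exactly $k$ periods later.

\begin{theorem}\label{thm:oneleg}
If every line of a periodic instance has one leg, then a user equilibrium can be computed in polynomial time.
It is described by at most $n$ paths $p_h$, each of which is repeated with a constant volume over consecutive periods, by at most one further copy with a smaller volume, and by the volume on the outside option.
\end{theorem}
\begin{proof}
Ignore the horizon at first, and give each line a residual capacity equal to its capacity.
In stage $h=1,2,\dots$, let $L_h$ be the set of lines with positive residual capacity. Stop if they do not connect $s$ to $t$.
Otherwise, compute a path $p_h$ from the start node to $t$ that reaches each of its stations as early as the lines of $L_h$ permit and always takes the next trip of the chosen line.
It uses each line at most once.
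Let $\delta_h$ be the least residual capacity of its lines, and subtract $\delta_h$ from each of them.
Every stage exhausts a line, so there are at most $n$ stages.

Order the copies $p_h^k$, $k\ge0$, that end by time $H$ and cost at most $\pout$ by their arrival times.
In this order, give each copy the volume $\delta_h$ until the demand runs out, and assign any rest to the outside option.
The last arrival time is found by binary search.
Each trip lies on at most one copy of each $p_h$, so the flow is feasible.

Let $p$ be a used strategy and $q$ a cheaper path.
By the stopping rule, $q$ uses an exhausted line.
Let $e$ be a line of $q$ that is exhausted first, say in stage $i$, and let $z$ be a trip of $e$ on $q$.
Consider any $h\le i$ such that $p_h$ uses $e$.
All lines of $q$ belong to $L_h$, so $z$ is not earlier than the trip of $e$ on $p_h$. Hence $z$ lies on $p_h^k$ for some $k\ge0$.
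The part of $q$ after $z$, shifted back by $k$ periods, is a possible continuation of $p_h$ within $L_h$.
So $p_h^k$ arrives no later than $q$. It is therefore cheaper than $p$ and carries its full volume $\delta_h$.
These volumes sum to the capacity of $e$.
Thus $z$ is saturated by paths other than $p$, and $q$ is not an available alternative to $p$.
\end{proof}

\begin{remark}
Both algorithms extend to the arrival-time penalties of~\cite{HJMS}.
With a fixed departure time, these costs depend only on the last node of a path, and a path may be prolonged by waiting at $t$.
After the best such prolongation, the cost is a non-decreasing function of the time at which the path reaches $t$. The proofs use nothing else about costs.
\end{remark}

\subsection{PSPACE-Hardness}

\begin{theorem}\label{thm:hard}
There is $\varepsilon>0$ such that, given a periodic instance and a number $\Delta$, it is PSPACE-hard to distinguish between the following cases:
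\begin{enumerate}[label=(\roman*)]
\item every user equilibrium has makespan at most $\Delta$;
\item every user equilibrium has mean cost at least $\varepsilon n\Delta$.
\end{enumerate}
This holds even if all lines have at most two legs, all numbers in the timetable are $O(n^2)$, and no user equilibrium uses the outside option.
\end{theorem}
\begin{proof}
Take a deterministic polynomial-space Turing machine and an input.
Build a counter automaton $A$ of polynomial size whose counters are all bits.
It writes the initial configuration in its first step and then simulates the machine.
It outputs $1$ exactly when it holds an accepting configuration, which it never leaves.
With $T=2^{|A|}$, we have $\omega_j=1$ for all $j>T$ if the input is accepted, and $\omega_j=0$ for all $j$ otherwise.

Let $m$ be the least multiple of $2\kappa$ that exceeds both $|A|$ and $8\kappa^2$.
Apply Theorem~\ref{thm:universal} to $\TT(A,m)$ with $Q=Tm^2$, $H=QP$ and $\pout=H+1$, and put $\Delta=2TP$.
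In every equilibrium, all passengers arrive within $Q$ periods.
If the input is accepted, they arrive within $2T$ periods.
Otherwise at most half of them arrive in the first $Tm/(2\kappa)$ periods, so the mean cost is at least
\[
\frac{TmP}{4\kappa}=\frac{m\Delta}{8\kappa}\ge\frac{n\Delta}{8\kappa^2}.\qedhere
\]
\end{proof}

The mean cost never exceeds the makespan. Together with Theorem~\ref{thm:pspace}, this gives the following.

\begin{corollary}
Computing the makespan or the mean cost of some user equilibrium of a periodic instance is PSPACE-complete: it is possible in polynomial space, and it is PSPACE-hard even up to a factor $\Omega(n)$.
\end{corollary}

In particular, unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time algorithm returns an equilibrium in any format from which its social cost can be read off efficiently.
The problem also stays hard if the timetable is known in advance.

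\begin{theorem}\label{thm:fixed}
There is a fixed periodic timetable for which the following problem is PSPACE-hard under polynomial-time Turing reductions: given $Q$ in binary, compute the makespan of a user equilibrium for $Q$ passengers released at time $0$, where $H=QP$ and $\pout=H+1$.
\end{theorem}
\begin{proof}
By padding, there is a PSPACE-complete set $L\subseteq\{2,3,\dots\}$ of binary numbers that is decidable in linear space.
On input $i$, the Turing machine uses $O(\log i)$ cells and $i^{O(1)}$ steps.
A counter machine that stores the two halves of the tape as numbers simulates each step in $i^{O(1)}$ steps~\cite{Minsky}.
So there is a constant $r$ such that a counter machine can decide whether $i\in L$, restore its input and clear its other counters in fewer than $i^r$ steps, for every $i\ge2$.

Our automaton $A$ works in phases $i=1,2,\dots$ of exactly $i^r$ steps, timed by a clock with $r$ digits.
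In phase $i$, a digit is a pair of counters with sum $i-1$, one of which is marked as the source.
The digit is \emph{at its end} if its source is $0$.
To advance it, we swap the marks if it is at its end, and otherwise move one unit from the source to the partner.
In each step, a digit advances exactly if all lower digits are at their end.
Starting with full sources, all digits are at their end for the first time in step $i^r$ of the phase.
In this step we also increment every new source, which starts phase $i+1$, and a further counter that records the number of the phase.
During phase $i\ge2$, the automaton decides whether $i\in L$, and it outputs $1$ in the last step if so. All other outputs are $0$.
Thus $i\in L$ if and only if $\omega_j=1$ for $j=1^r+\dots+i^r$. This index is a fixed polynomial in $i$.

Take $\TT(A,m)$ with $m>\max\{|A|,\kappa\}$.
By Theorem~\ref{thm:universal}, the makespan is less than $jP$ if and only if $Q\le d_1+\dots+d_j$.
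The $d_j$ are bounded by a constant, so binary search over $Q$ finds this sum with $O(\log j)$ queries.
Doing so for $j$ and $j-1$ yields $d_j$, and $\omega_j=1$ if and only if $d_j\ge m^2$.
\end{proof}

\begin{remark}
Unit capacities suffice for Theorems~\ref{thm:undecidable} and~\ref{thm:fixed}, and for Theorem~\ref{thm:hard} with $\sqrt n$ in place of $n$.
Replace each line of capacity $c$ by $c$ simultaneous lines of capacity $1$, which gives $O(m^2)$ legs.
Merging the copies turns every equilibrium of the new instance into an equilibrium of the old one.
Indeed, an available alternative in the old instance lifts to the new one by boarding, each time, a copy that is unsaturated or used by the deviating passenger.
\end{remark}

\subsection{NP-Completeness for Explicit Timetables}

In this subsection all trips are listed in the input.
Harks et al.~\cite[Section~4.2.2]{HJMS} ask, for fixed departure times, whether there is a user equilibrium that avoids all outside options (UE-IN), that minimizes the social cost among all feasible flows (UE-OPT), or whose social cost is at most a given threshold (UE-SCT).
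Their problem (UE-DTC) asks whether any user equilibrium exists under \emph{departure time choice}.
Here a path may start at any platform node of the origin within a given time interval, and its travel time is counted from that node.

\begin{theorem}\label{thm:np}
The problems (UE-IN), (UE-OPT), (UE-SCT) and (UE-DTC) belong to NP for any number of commodities.
They are NP-complete for a single commodity and trips with at most two legs.
\end{theorem}
\begin{proof}
\emph{Membership.}
Let $f$ be an equilibrium with the required property.
Every feasible flow with the same leg loads and social cost that uses only strategies used by $f$ is such an equilibrium as well.
These flows form a polytope, and its vertices use polynomially many strategies.
Guess these strategies and the set $F$ of saturated legs.
By linear programming, check that some feasible flow on these strategies saturates $F$ and has the required property; the optimal social cost is itself the value of a linear program.
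For each guessed strategy $p$, delete the boarding edges into $F\setminus p$ and check that no cheaper strategy remains.
Since the cost of a path depends only on its end nodes, this is a graph search.
The flow found is an equilibrium, because saturating further legs only removes alternatives.

\emph{Fixed departure time.}
It is NP-complete to decide whether a bipartite graph with sides $X,Y$ has an inclusion-maximal matching with at most $K$ edges~\cite{YG}.
We use the stations $s,t,b,b',w$ and $X\cup Y$, and the following trips.
\begin{center}
\begin{tabular}{lll}
\toprule
stops & times & capacity\\
\midrule
$s,b$ & $0,1$ & $K+1$\\
$s,b'$ & $0,1$ & $K+2$\\
$b,x$ for each $x\in X$ & $1,2$ & $1$\\
$x,y$ for each edge $xy$ & $2,3$ & $2$\\
$y,w$ for each $y\in Y$ & $3,4$ & $1$\\
$w,b',t$ (trip $z$) & $4,5,6$ & $K+2$\\
$b,t$ (trip $z'$) & $6,7$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
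Let $Q=K+3$, $\theta_0=0$ and $\pout=9$.

Consider an equilibrium that avoids the outside option.
Both legs into $t$ are saturated, so one unit takes $z'$ and at most $K$ units enter $X$.
Hence the first leg of $z$ is unsaturated, and so are all trips from $X$ to $Y$.
The passengers of $z'$ have no open path from $(b,1)$ to $(t,6)$.
So for each edge $xy$, the trip into $x$ or the trip out of $y$ is saturated.
The loads between $X$ and $Y$ therefore form a fractional matching of size at most $K$ that fully matches every vertex of some vertex cover.
The fractional matchings that fully match this cover form a face of the bipartite matching polytope, which is integral.
So some matching with at most $K$ edges covers a vertex cover, and such a matching is maximal.

Conversely, take a maximal matching with at most $K$ edges.
Send one unit through each of its edges and onwards on $z$, fill $z$ with passengers boarding at $b'$, and send one unit on $z'$.
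Only the passengers of $z'$ could improve. They cannot board $z$ at $b'$, and by maximality they cannot reach $w$.
So this is an equilibrium that avoids the outside option.

Its social cost $6(K+2)+7$ is optimal, and this value is attained for every graph by filling $z$ at $b'$.
Every feasible flow that uses the outside option costs more.
Hence (UE-IN), (UE-OPT) and (UE-SCT) are NP-hard.

\emph{Departure time choice.}
We append a version of the non-existence example of~\cite[Section~3.5]{HJMS}.
Allow all departure times, raise $Q$ to $K+4$, and add a station $v$ and two trips of capacity $1$.
One has stops $s,v$ at times $10,11$, and the other has stops $v,s,t$ at times $11,17,18$.

In an equilibrium nobody visits $v$, since such a passenger could start at time $17$ on their own last leg instead.
So the path through $v$ is open. It costs $8$, and hence nobody uses the outside option.
All three legs into $t$ are then saturated, and the argument above yields a maximal matching with at most $K$ edges.
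Conversely, extend the equilibrium above by one unit that starts at time $17$.
The other passengers could obtain this seat only through $v$, at a cost of at least $8$, so the flow is an equilibrium.
\end{proof}

\section{Conclusion}

With hard capacities and priority for passengers on board, a periodic timetable need not produce periodic behaviour, even for one origin and one destination.
Its equilibria can simulate any counter machine.
Stability under constant demand is therefore undecidable, and the single-commodity problem is PSPACE-complete.
Unless $\mathrm P=\mathrm{PSPACE}$, the pseudo-polynomial running time in~\cite{HJMS} cannot be made polynomial, although the memory needed for the time expansion can be saved.
The boundary is sharp, since the problem is polynomial without intermediate stops.
Our hardness results for periodic timetables hold for all equilibria, so no rule for selecting among them removes the difficulty.

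\paragraph*{Open Problems.}
Our timetables are artificial, and they rely on passengers who ride back through a station to secure a seat.
It would be useful to identify realistic classes of timetables with intermediate stops in which equilibria become periodic.
We also do not know the exact complexity of finding the \emph{best} equilibrium of a periodic instance.
Its decision version is PSPACE-hard by Theorem~\ref{thm:hard}, and it lies in NEXP by Theorem~\ref{thm:np} applied to the time expansion.

\appendix
\section{List of Symbols}

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$P$, $H$, $n$ & period, horizon, number of legs of the lines\\
$(e,k)$ & copy of leg $e$ in trip $k$ of its line\\
$s$, $t$, $\theta_0$ & origin, destination, release time\\
$Q$, $D$ & demand of a single commodity, demand per period\\
$\pi_p$, $\pout$ & cost of strategy $p$, cost of the outside option\\
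$x_a$ & stock of register $a$\\
$c_i$, $B$, $C$ & capacities in a \Test{} block\\
$A$, $\omega_j$ & counter automaton, its output in step $j$\\
$\TT(A,m)$, $d_j$ & timetable simulating $A$, its nominal delivery in period $j$\\
$\kappa$ & the constant $1100$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph*{Correction to the proof of Theorem~\ref{thm:pspace}.}
The last paragraph of that proof misstates an inequality in its first sentence. It should read as follows.
Step~2 needs only the stored data.
If $e'$ precedes $e$ on a line, then $k_{e'}\ge k_e$, because reachability propagates forwards along a trip.
Hence $(e',k_e)$ is reachable if and only if $k_{e'}=k_e$, and the first reachable leg of trip $k_e$ is the first leg $e'$ of the line with $k_{e'}=k_e$.

\end{document}
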